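\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}_t}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\begin{document}
\title{Nonperturbative stability of a domain wall and of its chiral
fermion in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Dirac fields coupled to a real scalar in $2+1$
dimensions, in the domain wall sector, and treat the fluctuations of the
wall without any expansion. We prove that the flat kink is the absolute
minimum of the action that includes the exact renormalized fermion
determinant, among all spacetime dependent configurations, and that it is
the only one up to translations. We then prove that, in every
configuration, the mean square of the fermion propagator over the chords of
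any circle along the wall is at least that of a free chiral fermion. The
constant in this bound is optimal. The bound does not depend on the
configuration, so it survives the integration over the scalar field with any
positive weight. A companion bound excludes a mass gap on the wall in the
parity doubled model, at every value of the couplings.
\end{abstract}

\section{Introduction}\label{sec:intro}
Massless fermions bound to defects carry the edge currents of Hall systems,
make cosmic strings conducting, and provide chiral fermions on the
lattice~\cite{kaplan}. The basic example is that of Callan and
Harvey~\cite{callan}: a Dirac mass that changes sign across a wall in $2+1$
dimensions traps a chiral fermion. When the mass is due to a dynamical
scalar field, two questions arise. One is whether the fermions destabilize
the wall. The other is whether the fluctuations of the wall spoil the
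propagation of the fermion along it.

Fosco~\cite{fosco} examined both questions to one loop, following earlier
work on moving walls~\cite{ffl}. He applied the corrected Dirac operator to
the classical zero mode, and concluded that it remains a zero mode up to
exponentially small terms. That estimate rests on overlap integrals which
decrease exponentially with the mass of the intermediate fermion, but are
of order one at threshold. He left open the possibility of a
nonperturbative treatment of the coupled system.

On the first question, one-loop tensions have since been computed in
detail~\cite{rebhan,evslin}. The kink is also known to be an exact
stationary point of the fermion determinant, in $1+1$
dimensions~\cite{dhn,naculich,feinberg} and, by the work of Bietenholz,
Gfeller and Wiese~\cite{bgw}, in $2+1$ dimensions. These results do not
compare the flat wall with arbitrary spacetime dependent fields.

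On the second question, anomaly inflow~\cite{callan} leads one to expect a
gapless wall. Kaplan and Sen~\cite{ks} detect the gapless modes through
the index of the Euclidean Dirac operator in an auxiliary flux. There are
theorems for static rough edges~\cite{prodan} and for weakly interacting
lattice systems~\cite{amp}. Power law correlations are widely expected to
follow from an anomaly, but proofs are hard to obtain; see~\cite{panahi}
for a recent discussion. We know of no earlier lower bound on the propagator
along a wall with arbitrary spacetime dependence.

In this paper we answer both questions, for the model of~\cite{fosco}, by
means of inequalities that need no small parameter. The first,
equation~(\ref{eq:main1}), shows that the flat kink is the absolute minimum
of the action obtained by integrating out the fermions exactly. The second,
equation~(\ref{eq:main3}), concerns the exact propagator $G$ between two
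points at a distance $d$ along the wall. It states that the mean of
$(2\pi d)^2\|G\|^2$ over the pairs of points on any circle is at least $1$,
the value for a free chiral fermion. The third, equation~(\ref{eq:main2}),
is a bound of the same order which involves large separations only.

Several of our tools are borrowed. The first inequality uses a continuum
form of the chessboard estimate~\cite{fils}, which has been applied to
lattice fermions in~\cite{lieb,fg}. The idea of excluding a mass gap through
index bounds that are uniform in the background is due to Vafa and
Witten~\cite{vw}, who used it in gauge theories. We also use flux
insertion, as in~\cite{ks}, the mechanism behind the index of a pair of
projections~\cite{ass}, and the mod~2 index~\cite{as,witten}.

Section~\ref{sec:system} defines the system, and section~\ref{sec:action}
deals with the effective action. Section~\ref{sec:zero} recalls why the zero
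mode is exact, and section~\ref{sec:prop} derives the bounds on the
propagator. These are averaged over the scalar field in
section~\ref{sec:avg}. We conclude in section~\ref{sec:conc}. Appendix~A
proves an inequality for the determinant used in section~\ref{sec:action}.

\section{The system}\label{sec:system}
The Euclidean action for $N\ge1$ two-component Dirac fields is
\begin{equation}
S=S_B+\sum_{j=1}^N\int d^3x\,\bar\psi_j\D\psi_j\,,\qquad
\D=\,\sla\partial+m\,,\qquad m=g\varphi\,,
\end{equation}
where
\begin{equation}
S_B=\int d^3x\Big[\frac12(\partial\varphi)^2+
\frac{g^2}{2}\Big(\varphi^2-\frac{\kappa^2}{g^2}\Big)^2\Big].
\end{equation}
For $N=1$ this is the model of~\cite{fosco}. The coordinates
$\hx=(x_0,x_1)$ along the wall range over a torus with sides $L_0,L_1$. We
set $A=L_0L_1$ and $L=\min(L_0,L_1)$. The scalar is periodic. The fermions
are antiperiodic in both directions, unless stated otherwise. We write
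\begin{equation}
m(x)=m_0(x_2)+u(x)\,,\qquad m_0(x_2)=\kappa\tanh(\kappa x_2)\,.
\end{equation}
By a \emph{configuration} we mean any real, bounded, measurable $u$ that
tends uniformly to zero as $|x_2|\to\infty$. It need not be small or slowly
varying. The wall may have overhangs, and there may be bubbles and
additional wall--antiwall pairs.

With $(\gamma_0,\gamma_1,\gamma_2)=(\sigma_1,\sigma_2,\sigma_3)$ we have
$\D=\D_0+u$, where
\begin{equation}\label{eq:D0}
\D_0=\begin{pmatrix}a&-\nabla^\dagger\\ \nabla&a^\dagger\end{pmatrix},
\qquad a=\partial_2+m_0\,,\qquad \nabla=\partial_0+i\partial_1\,.
\end{equation}
The domain is the Sobolev space $H^1$. Since $a$ and $\nabla$ act on
different variables,
\begin{equation}\label{eq:squares}
\begin{split}
\D_0^\dagger\D_0&={\rm diag}\,(a^\dagger a+\nabla^\dagger\nabla,\;
aa^\dagger+\nabla\nabla^\dagger)\,,\\
\D_0\D_0^\dagger&={\rm diag}\,(aa^\dagger+\nabla^\dagger\nabla,\;
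a^\dagger a+\nabla\nabla^\dagger)\,.
\end{split}
\end{equation}
Here $aa^\dagger=-\partial_2^2+\kappa^2\ge\kappa^2$. The operator
$a^\dagger a$ has the single zero mode ${\rm sech}(\kappa x_2)$, and the rest
of its spectrum is that of $aa^\dagger$. By Rellich's theorem $u$ is compact
relative to $\D_0$. Hence $\D$ is a Fredholm operator, and the spectrum of
$\D^\dagger\D$ below $\kappa^2$ is discrete.

From section~\ref{sec:zero} on, everything also applies to a sample of
finite width, $|x_2|\le\ell$, with the lower component of $\psi$ vanishing
at both ends. This boundary condition represents infinite masses of opposite
signs outside the sample. The spectral properties just listed are unchanged,
and $u$ may then be any real bounded function.

We denote by $\|\cdot\|$ the operator norm, and by $\|\cdot\|_n$ the norm of
the Schatten class ${\mathcal I}_n$. For the regularized determinants
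$\det_n$, and their continuity in ${\mathcal I}_n$, we refer to~\cite{simon}.

\section{The effective action}\label{sec:action}
In this section $u$ is smooth, and decreases rapidly in $x_2$ together with
its derivatives. After integrating out the fermions, the modulus of the
weight of a configuration is $e^{-\Gamma}$, with
\begin{equation}
\Gamma=S_B+N\,W(u)\,,
\end{equation}
where $W$ is the renormalized value of $-\ln|\det(\D/\D_0)|$. We begin by
defining $W$.

For each antiperiodic momentum $p=(p_0,p_1)$, let $G_p$ be the corresponding
block of $G_0=\D_0^{-1}$. Since $|p|$ is bounded away from zero,
(\ref{eq:squares}) gives $G_p^\dagger G_p\le C(p^2-\partial_2^2)^{-1}$ and
\begin{equation}\label{eq:est}
\|G_p\|=|p|^{-1},\qquad \|G_pf\|_2\le C|p|^{-1/2}\|f\|_{L^2}
\end{equation}
for multiplication by a function $f(x_2)$. Constants denoted by $C$ may
depend on the torus and on $u$; they will not enter the results. For
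bounded $f\in L^2$ we get $\|G_pf\|_4^4\le C|p|^{-3}$, which is summable
over $p$. Expanding $u$ in Fourier modes along the wall, we see that
$K=G_0u$ belongs to ${\mathcal I}_4$.

Thus only the first three diagrams need a cutoff. Let $T_n(p)$ be the
trace, over spin and $x_2$, of the diagonal block of $K^n$ at momentum $p$.
For $n=1$ this means the integral of the diagonal of the kernel. Let $\rho$
be smooth, compactly supported, even in each variable, and equal to $1$
near the origin. With $\omega_p=\sqrt{p^2+\kappa^2}$, we define
$W=\lim_{\Lambda\to\infty}W_\Lambda$, where
\begin{equation}\label{eq:W}
\begin{split}
W_\Lambda=&-\ln|{\det}_4(1+K)|
+\sum_p\rho(p/\Lambda)\,{\rm Re}\Big[-T_1(p)+\frac12T_2(p)-\frac13T_3(p)\Big]\\
&+\frac1A\sum_p\frac{\rho(p/\Lambda)}{2\omega_p}\int d^3x\,(m^2-m_0^2)\,.
\end{split}
\end{equation}
The last term is the usual mass counterterm, which cancels the tadpole in
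the vacua $m=\pm\kappa$. We shall see that the limit exists. It equals
$+\infty$ if $\D$ is not invertible.

Consider first a \emph{planar} configuration, $u=u(x_2)$. Let
$b=\partial_2+m$, so that
\begin{equation}\label{eq:B}
bb^\dagger=-\partial_2^2+\kappa^2+B\,,\qquad B=\partial_2m+m^2-\kappa^2\,.
\end{equation}
Put $r_p=(p^2+bb^\dagger)^{-1}$. From
$\D^{-1}=\D^\dagger(\D\D^\dagger)^{-1}$, the diagonal entries of $\D^{-1}$ at
momentum $p$ are $b^\dagger r_p$ and $r_pb$. Their sum has a continuous
kernel, with
\begin{equation}\label{eq:diag}
\tr\D_p^{-1}(x_2,x_2)=\Big(2m-\frac{d}{dx_2}\Big)\,r_p(x_2,x_2)\,.
\end{equation}
In terms of the self-adjoint trace class operator
\[
Y_p=(\omega_p^2-\partial_2^2)^{-1/2}\,B\,(\omega_p^2-\partial_2^2)^{-1/2},
\]
this implies
\begin{equation}\label{eq:detid}
\ln{\det}_2(1+G_pu)+T_1(p)=\ln\det(1+Y_p)\,.
\end{equation}
Indeed, take $m=m_0+su$. Both sides vanish at $s=0$. The $s$-derivative of
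the left side is $\int u\,\tr\D_p^{-1}(x_2,x_2)\,dx_2$, and that of the right
side is $\int(u'+2mu)\,r_p(x_2,x_2)\,dx_2$. They agree by~(\ref{eq:diag}).

The counterterm at momentum $p$ equals $\Tr Y_p$, because
\[
\Tr Y_p=\frac1{2\omega_p}\int B\,dx_2=\frac1{2\omega_p}\int(m^2-m_0^2)\,dx_2\,.
\]
Also $1+Y_p>0$, because $p^2+bb^\dagger\ge p^2$. For planar configurations we
therefore have
\begin{equation}\label{eq:planar}
W(u)=\sum_p\Tr\big[\,Y_p-\ln(1+Y_p)\,\big]\;\ge\;0\,.
\end{equation}
The sum converges since $\Tr Y_p^2\le C|p|^{-3}$. It vanishes if and only if
$B=0$.

The main step is to remove the assumption of planarity. For each point
$\hx$, the slice $u(\hx,\cdot)$ defines a planar configuration on the whole
torus. We prove in Appendix~A that the limit in~(\ref{eq:W}) exists for
every $u$, and that
\begin{equation}\label{eq:slice}
W(u)\;\ge\;\frac1A\int d^2\hx\;W\big(u(\hx,\cdot)\big)\,.
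\end{equation}
Together with~(\ref{eq:planar}), this gives $W\ge0$ for all $u$.

The same function $B$ appears on completing the square in the scalar
action~\cite{bog}:
\[
S_B=\frac{4\kappa^3}{3g^2}A+\frac1{2g^2}\int d^3x\,
\big[(\partial_0m)^2+(\partial_1m)^2+B^2\big].
\]
We arrive at our first result. \emph{For all $N$, $g$, $L_0$, $L_1$ and all
smooth, rapidly decreasing $u$,}
\begin{equation}\label{eq:main1}
\Gamma(m)-\Gamma(m_0)\;\ge\;\frac1{2g^2}\int d^3x\,
\Big[(\partial_0m)^2+(\partial_1m)^2+(\partial_2m+m^2-\kappa^2)^2\Big].
\end{equation}
The right side vanishes only for $m=\kappa\tanh\kappa(x_2-c)$, and then the
left side vanishes too, by~(\ref{eq:planar}). \emph{The translates of the
flat kink are thus the only absolute minima of $\Gamma$.}

Expanding~(\ref{eq:main1}) to second order, we find, as quadratic forms,
\begin{equation}
\frac{\delta^2\Gamma}{\delta\varphi\,\delta\varphi}\Big|_{m_0}\;\ge\;
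-\partial^2+6\kappa^2\tanh^2(\kappa x_2)-2\kappa^2\;\ge\;0\,.
\end{equation}
The middle expression is the classical fluctuation operator. The fermion
bubbles therefore produce no unstable mode, however large $Ng^2/\kappa$ may
be, and the only zero mode is the translation.

Equations~(\ref{eq:planar}) and~(\ref{eq:slice}) do not involve $S_B$. If
$S_B$ is dropped, they show that the self-consistent Gross--Neveu wall
of~\cite{bgw} is an absolute minimum in its sector. For any other scalar
potential with degenerate minima at $\pm\kappa/g$, (\ref{eq:slice}) shows that $\Gamma$
exceeds its average over the slices by at least
$\frac12\int[(\partial_0\varphi)^2+(\partial_1\varphi)^2]$. Any absolute minimum
is then flat and static.

\section{The zero mode}\label{sec:zero}
We return to general configurations. Vanishing momentum along the wall
corresponds to \emph{periodic} fermions, and we impose that condition in
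this section. The argument is the standard one for a mod~2
index~\cite{as,witten}. We include it because the next section uses its
conclusion.

Let $\Theta\psi=\sigma_2\psi^*$. Then $\Theta^2=-1$ and, since $m$ is real,
$\Theta\D\Theta^{-1}=\D^\dagger$. The antilinear operator $\Theta\D$
therefore satisfies
\begin{equation}
(\Theta\D)^2=-\D^\dagger\D\,.
\end{equation}
It preserves each eigenspace of $\D^\dagger\D$. If the eigenvalue is
$s^2>0$, then $\Theta\D/s$ is antilinear with square $-1$, so the eigenspace
has even dimension. Along the path $\D_0+\tau u$, $0\le\tau\le1$, the
eigenvalues below $\kappa^2$ move continuously, and can reach or leave zero
only in pairs. At $\tau=0$ the kernel has dimension one,
by~(\ref{eq:squares}). Hence $\dim\ker\D$ is odd.

Every configuration thus has a normalizable periodic spinor $\Psi\neq0$ with
\begin{equation}\label{eq:zero}
\D\Psi=0\,.
\end{equation}
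The fluctuations change the shape of the zero mode, but they do not lift it
at all.

\section{The exact fermion propagator}\label{sec:prop}
We now take antiperiodic fermions, and any configuration for which
$G=\D^{-1}$ exists. We regard a spinor as a function of $\hx$ with values in
the transverse space $L^2(dx_2)\otimes{\mathbb C}^2$. The propagator is then
a kernel $G(\hx,\hy)$ whose values are operators on that space. The norm
$\|G(\hx,\hy)\|$ is the largest amplitude between two normalized transverse
profiles, so it makes no reference to the position of the wall. We write
$d=|\hx-\hy|$ and $z=x_0+ix_1$.

For the flat wall, the polar decomposition of $a$ splits $\D_0$ into one copy
of $\nabla$ and two dimensional Dirac operators with masses
$\lambda\ge\kappa$, as in~\cite{fosco}. On the infinite plane their
propagators have norms $1/(2\pi d)$ and
$\lambda[K_0(\lambda d)+K_1(\lambda d)]/2\pi$, where $K_0,K_1$ are modified
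Bessel functions. Hence $d\,\|G_0\|$ is bounded, and
\begin{equation}\label{eq:flat}
\|G_0(\hx,\hy)\|=\frac1{2\pi d}
\end{equation}
as soon as $\kappa d$ exceeds a numerical constant. On the torus the massive
propagators are sums over images, and the massless one is meromorphic with
the pole $1/(2\pi z)$. So $G_0$ is norm continuous for $d\neq0$, and
$\|G_0\|\le C/d$.

\emph{The same two properties hold for $G$.} To see this, let $Q=G_0uG_0$ and
iterate the resolvent identity:
\begin{equation}
G=G_0-Q+QuG_0+Q\,(uGu-u)\,Q\,.
\end{equation}
The kernel of $Q$ is continuous for $d\ne0$ and bounded by $C(1+|\ln d|)$.
Since $\ln d$ is square integrable, and $(\ln d)/d$ is integrable, the last
two terms have bounded continuous kernels.

A first bound follows from the zero mode~(\ref{eq:zero}). Fix $\hx$. Let
$\zeta(\hy)$ equal $1$ for $d\le L/4$, vanish for $d\ge L/2$, and be linear
in $d$ in between. The spinor $\zeta\Psi$ is supported in one cell of the
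torus, so it can be extended antiperiodically. It satisfies
$\D(\zeta\Psi)=(\sla\partial\zeta)\Psi$. Applying $G$ and evaluating at $\hx$,
\begin{equation}
\Psi(\hx)=\int d^2\hy\;G(\hx,\hy)\,(\sla\partial\zeta)(\hy)\,\Psi(\hy)\,.
\end{equation}
We use the Cauchy--Schwarz inequality, integrate over $\hx$, and cancel the
norm of $\Psi$. The gradient of $\zeta$ has modulus $4/L$ on an annulus of
area $3\pi L^2/16$. Hence, \emph{in every configuration,}
\begin{equation}\label{eq:main2}
\mathop{\rm mean}_{L/4<|\hx-\hy|<L/2}\;\|G(\hx,\hy)\|^2\;\ge\;\frac1{3\pi A}\,,
\end{equation}
where the mean is over both points.

We next obtain a bound that holds at every place and on every scale, and has
the optimal constant. Draw a circle of radius $r<L/4$ anywhere on the torus,
and place the origin of $z$ at its centre. Consider antiperiodic functions
that are $H^1$ inside and outside the circle, and whose boundary values obey
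\begin{equation}\label{eq:jump}
\psi_{\rm in}=\frac zr\,\psi_{\rm out}\,.
\end{equation}
This describes one quantum of flux concentrated on the circle. Multiplying
by $z/|z|$ in a collar outside the circle turns~(\ref{eq:jump}) into
continuity, and adds a bounded term to $\nabla$. On this domain, $\nabla$ is
therefore a bounded perturbation of the Cauchy--Riemann operator of a line
bundle over the torus. Its adjoint is $-(\partial_0-i\partial_1)$ on the same
domain, and $\nabla^\dagger\nabla$ and $\nabla\nabla^\dagger$ have discrete
spectra.

The two kernels are easily found. If $\nabla f=0$, then $(r/z)f_{\rm in}$
continues $f_{\rm out}$ to an antiperiodic meromorphic function with at most
a simple pole at the origin. These functions are the multiples of the
massless propagator, so $\dim\ker\nabla=1$. If $\nabla^\dagger f=0$, then
$(\bar z/r)f_{\rm in}$ continues $f_{\rm out}$ to an antiperiodic
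antiholomorphic function with no poles, which must vanish. So
$\ker\nabla^\dagger=0$.

Equations~(\ref{eq:D0}) and~(\ref{eq:squares}) remain valid with this
$\nabla$. They show that $\D_0$, with the condition~(\ref{eq:jump}), is
Fredholm, with a one dimensional kernel and no cokernel. The relatively
compact term $u$ does not change the index. Consequently there is a spinor
$\psi\ne0$ that satisfies~(\ref{eq:jump}), and solves $\D\psi=0$ inside and
outside the circle. Its boundary values are square integrable on the circle.
They are not zero, since otherwise $\psi$ would be a zero mode of the
invertible operator $\D$ without flux.

Let $\eta$ be a test spinor supported inside the circle, and put
$\xi=G^\dagger\eta$, so that $\D^\dagger\xi=\eta$. Integrate
$\xi^\dagger\D\psi=0$ by parts, first over the inside and then over the
outside. Since $\eta$ is arbitrary, we obtain, for $\hx$ inside the circle,
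\begin{align}
\psi(\hx)&=-\oint dl_y\;G(\hx,\hy)\sla n\,\psi_{\rm in}(\hy)\,,\\
0&=\oint dl_y\;G(\hx,\hy)\sla n\,\psi_{\rm out}(\hy)\,,
\end{align}
where $n$ is the outward normal. Here $G$ is the original propagator, with no
flux. We multiply the second equation by $z(\hx)/r$, add it to the first, and
use~(\ref{eq:jump}):
\begin{equation}\label{eq:comm}
\psi(\hx)=\frac1r\oint dl_y\,\big[z(\hx)-z(\hy)\big]\,
G(\hx,\hy)\sla n\,\psi_{\rm out}(\hy)\,.
\end{equation}
The factor in brackets cancels the singularity of $G$. By dominated
convergence we may let $\hx$ tend to the circle, and the left side becomes
$\psi_{\rm in}$. The matrix $\sla n$ is unitary, so the Cauchy--Schwarz
inequality gives
\[
\oint dl\,\|\psi_{\rm in}\|^2\le
\Big[\frac1{r^2}\oint\!\!\oint dl_x\,dl_y\;d^2\,\|G(\hx,\hy)\|^2\Big]
\oint dl\,\|\psi_{\rm out}\|^2 .
\]
But $\|\psi_{\rm in}\|=\|\psi_{\rm out}\|$ by~(\ref{eq:jump}). We conclude
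that, \emph{in every configuration and for every circle of radius $r<L/4$,}
\begin{equation}\label{eq:main3}
\oint\frac{dl_x}{2\pi r}\oint\frac{dl_y}{2\pi r}\;
\big(2\pi|\hx-\hy|\big)^2\,\|G(\hx,\hy)\|^2\;\ge\;1\,.
\end{equation}

\emph{The constant cannot be improved.} For the flat wall, with
$L_0=L_1\to\infty$, the integrand is bounded, and by~(\ref{eq:flat}) it equals
$1$ except on chords of length $O(1/\kappa)$. The left side is then
$1+O(1/\kappa r)$. For a constant mass $\kappa$, with no wall, it is only
$O(1/\kappa r)$.

\section{Quantum averages}\label{sec:avg}
The right sides of~(\ref{eq:main2}) and~(\ref{eq:main3}) do not depend on $u$.
They may therefore be averaged with any probability measure on the
configurations for which $G$ exists. An example is $e^{-\Gamma}$, with the
scalar regularized by keeping any finite set of smooth, rapidly decreasing
modes. This measure is normalizable because $W\ge0$. It includes all the
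fluctuations of those modes, and the full modulus of the fermion determinant.

Denote the average by $\langle\cdot\rangle$, and define
\begin{equation}
{\mathcal C}(d)=(2\pi d)^2\mathop{\rm mean}_{|\hx-\hy|=d}
\big\langle\|G(\hx,\hy)\|^2\big\rangle\,.
\end{equation}
This is the mean square propagator in units of its free chiral value.
Averaging~(\ref{eq:main3}) over the field and over the centre of the circle,
we obtain
\begin{equation}\label{eq:avg}
\frac2\pi\int_0^{\pi/2}d\theta\;{\mathcal C}(2r\sin\theta)\;\ge\;1\,,
\qquad 0<r<L/4\,.
\end{equation}
This holds for all couplings, volumes and regularizations of the scalar.

Suppose that ${\mathcal C}(d)\le F(d)$ for arbitrarily large tori, with $F$ a
bounded function. Letting $r\to\infty$ in~(\ref{eq:avg}), Fatou's lemma gives
\begin{equation}
\limsup_{d\to\infty}F(d)\;\ge\;1\,.
\end{equation}
This rules out exponential decay and any power faster than the free one. It
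also rules out the free power with a smaller amplitude.

The mean square propagator has a direct physical meaning in the parity
doubled model. There one adds to $\psi_+=\psi$ a field $\psi_-$ with the
opposite Yukawa coupling, whose Dirac operator is
$\sla\partial-m=-\D^\dagger$. The exact weight $e^{-S_B}|\det\D|^2$ is then
positive. In a sample of finite width, let
${\mathcal O}=\int dx_2\,\bar\psi_-\psi_+$ and
$\bar{\mathcal O}=\int dx_2\,\bar\psi_+\psi_-$. Integrating out the fermions
gives a single contraction,
\begin{equation}
\langle{\mathcal O}(\hx)\bar{\mathcal O}(\hy)\rangle
=\big\langle\|G(\hx,\hy)\|_2^2\big\rangle
\ge\big\langle\|G(\hx,\hy)\|^2\big\rangle\,.
\end{equation}
On a square torus, (\ref{eq:main2}) then yields
\begin{equation}\label{eq:gapless}
\mathop{\rm mean}_{L/4<|\hx-\hy|<L/2}\;
\langle{\mathcal O}(\hx)\bar{\mathcal O}(\hy)\rangle\;\ge\;\frac1{3\pi L^2}\,.
\end{equation}
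This needs no assumption about short distances. A mass gap would make the
left side exponentially small in $L$. In this sense the interacting wall is
gapless at every coupling.

\section{Conclusions}\label{sec:conc}
We have replaced the one-loop stability argument of~\cite{fosco} by exact
statements. The fermion determinant never favours a deformation of the flat
kink, which is the absolute minimum of $\Gamma$. No configuration of the
scalar lifts the zero mode. In mean square, no configuration makes the
propagator along the wall smaller than that of a free chiral fermion.

Some limitations should be noted. The functional $\Gamma$ gives the exact
modulus of the weight of the scalar field, and does not itself contain scalar
loops. Those enter through the averages of section~\ref{sec:avg}, which
require a positive weight. For unpaired fermions the determinant has a phase.
The results for individual configurations then hold unchanged, but the
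averages refer to the weight with that phase omitted. Our bounds concern the
mean square of the propagator, and not its mean. Finally, they are uniform in
the regularization of the scalar, but we have not constructed its continuum
limit.

\section*{Appendix A: The slicing inequality}
We prove here~(\ref{eq:slice}) and the existence of the limit
in~(\ref{eq:W}). Let $u_t$ be the static configuration obtained by freezing
$x_0$ at the value $t$, and let $\av$ denote the average over $0\le t\le L_0$.
We shall show that
\begin{equation}\label{eq:Delta}
\Delta(u)=\lim_{\Lambda\to\infty}\big[W_\Lambda(u)-\av W_\Lambda(u_t)\big]
\end{equation}
exists and is nonnegative. The same argument, with $x_0$ and $x_1$ exchanged,
then applies to each $u_t$. It reduces $u_t$ to planar configurations, for
which the limit is~(\ref{eq:planar}). All estimates are uniform over the
slices of a given $u$, so adding the two steps proves both claims. We may
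assume that $\D$ is invertible, since otherwise $W_\Lambda(u)=+\infty$.

\paragraph{Removal of the cutoff.}
Write $\gamma_0\D_0=\partial_0+H$, where
$H=\gamma_0(\gamma_1\partial_1+\gamma_2\partial_2+m_0)$ is self-adjoint. Then
\[
K=Rv\,,\qquad R=(\partial_0+H)^{-1},\qquad
v=\gamma_0u=\sum_qv_q\,e^{iqx_0}\,.
\]
At the antiperiodic frequency $\nu$, $R$ reduces to $R_\nu=(i\nu+H)^{-1}$. We
have $R_\nu^\dagger=R_{-\nu}$, $v_q^\dagger=v_{-q}$, and
\begin{equation}\label{eq:res}
\delta_qR_\nu\equiv R_{\nu+q}-R_\nu=-iq\,R_{\nu+q}R_\nu\,.
\end{equation}
Let $K_t=Rv(t)$ be the operator $K$ of the frozen field. Then $1+K_t$ is
invertible, because $H+v(t)$ is self-adjoint and $\nu\neq0$.

We use the following power counting. Consider a trace with at least two
factors $v_q$, each preceded by a resolvent, and with $j$ resolvents in all.
Expand also in Fourier modes of $x_1$. Apply the second estimate
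in~(\ref{eq:est}) to two factors, and operator norms to the others. The term
with loop momentum $p$ is then bounded by $C|p|^{1-j}$, times a rapidly
decreasing function of the momenta carried by $u$. Shifts of $p$ are harmless,
since $|p+k|^{-1}\le C(1+|k|)\,|p|^{-1}$. For $j=4$ all sums converge
absolutely.

The terms $T_1$ and the counterterms cancel in~(\ref{eq:Delta}). The difference
of the third order traces tends to
\[
A_3=\sum_\nu\sum_{q_1+q_2+q_3=0}\Tr\Big[R_\nu v_{q_1}
\big(R_{\nu-q_1}v_{q_2}R_{\nu+q_3}-R_\nu v_{q_2}R_\nu\big)v_{q_3}\Big],
\]
which has $j=4$ by~(\ref{eq:res}). The difference of the second order traces is
\[
X_\Lambda=\sum_{\nu,q}\Tr\big[\rho_\nu R_\nu\,v_{-q}\,(\delta_qR_\nu)\,v_q\big],
\qquad \rho_\nu=\rho(\nu/\Lambda,-i\partial_1/\Lambda)\,.
\]
In its complex conjugate we substitute $\nu\to-\nu-q$. Averaging the two
expressions,
\[
{\rm Re}\,X_\Lambda=-\frac12\sum_{\nu,q}\Tr\Big[\big(\rho_{\nu+q}\,\delta_qR_\nu
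+(\rho_{\nu+q}-\rho_\nu)R_\nu\big)\,v_{-q}\,(\delta_qR_\nu)\,v_q\Big].
\]
The term with $\rho_{\nu+q}-\rho_\nu=O(|q|/\Lambda)$ has $j=3$, and is
$O(\Lambda^{-1}\ln\Lambda)$. The other has $j=4$, and tends to
\[
A_2=-\frac12\sum_{\nu,q}\Tr\big[(\delta_qR_\nu)\,v_{-q}\,(\delta_qR_\nu)\,v_q\big].
\]
So the limit~(\ref{eq:Delta}) exists, is independent of $\rho$, and equals
\begin{equation}\label{eq:Delta2}
\Delta=-\ln|{\det}_4(1+K)|+\av\ln|{\det}_4(1+K_t)|
+\frac12A_2-\frac13\,{\rm Re}\,A_3\,.
\end{equation}

\paragraph{Positivity for finitely many modes.}
Suppose that $H$ and $v(t)$ are finite Hermitian matrices. Then $K$ is
Hilbert--Schmidt, the manipulations above need no cutoff, and
(\ref{eq:Delta2}) becomes
\[
\Delta=-\ln|{\det}_2(1+K)|+\av\ln|{\det}_2(1+K_t)|\,.
\]
On the fermionic Fock space, let
${\mathcal H}(t)=c^\dagger[H+v(t)]c-\frac12\tr[H+v(t)]$, and let
\[
Z[v]=\Tr\;{\rm T}\exp\Big(-\int_0^{L_0}{\mathcal H}(t)\,dt\Big),
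\]
where ${\rm T}$ denotes time ordering. The standard formula for an antiperiodic
determinant (cf.~\cite{dhn}) reads
\[
{\det}_2(1+K)=\frac{Z[v]}{Z[0]}\,
\exp\Big(-\frac{L_0}2\tr\big[\tanh(L_0H/2)\,\av v(t)\big]\Big).
\]
The exponent is linear in $v$ and cancels in $\Delta$, leaving
\[
\Delta=-\ln|Z[v]|+\av\ln\Tr e^{-L_0{\mathcal H}(t)}\,.
\]
With $t_k=kL_0/M$, H\"older's inequality for traces gives
\[
\Big|\Tr\prod_{k=1}^Me^{-L_0{\mathcal H}(t_k)/M}\Big|\le
\prod_{k=1}^M\Big(\Tr e^{-L_0{\mathcal H}(t_k)}\Big)^{1/M}.
\]
Letting $M\to\infty$, we find $\Delta\ge0$.

\paragraph{Passage to the continuum.}
Let $H_n=\lfloor nH\rfloor/n$. This operator has pure point spectrum, commutes
with $\partial_1$, and satisfies $\|H_n-H\|\le1/n$. Let $F_n$ project onto
finitely many common eigenvectors of $H_n$ and $\partial_1$, taking enough of
them that $F_n\to1$ strongly. Define
\[
R^{(n)}=F_n(\partial_0+H_n)^{-1}=J_nR\,,\qquad
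J_n=F_n\big[1+(\partial_0+H_n)^{-1}(H-H_n)\big].
\]
The operators $J_n$ are uniformly bounded, commute with $\partial_0$ and
$\partial_1$, and tend strongly to $1$.

Let $\Delta_n$ be the expression~(\ref{eq:Delta2}) with $R^{(n)}$ in place of
$R$. By cyclicity, it is the quantity just considered for the finite matrices
$F_nH_n$ and $F_nv(t)F_n$. Hence $\Delta_n\ge0$.

Since $K\in{\mathcal I}_4$, strong convergence of $J_n$ implies $J_nK\to K$ in
${\mathcal I}_4$. The same holds uniformly for the compact family $K_t$. The
determinants therefore converge, and their limits are not zero. Finally,
$R^{(n)}$ satisfies~(\ref{eq:res}), and obeys the power counting uniformly in
$n$. Each term of $A_2$ and $A_3$ converges, because its two Hilbert--Schmidt
factors converge in norm and the others converge strongly. By dominated
convergence, so do the sums. Thus $\Delta=\lim_n\Delta_n\ge0$, which completes
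the proof.

\begin{thebibliography}{99}
\bibitem{kaplan} D.~B.~Kaplan, Phys.\ Lett.\ B {\bf 288}, 342 (1992).
\bibitem{callan} C.~G.~Callan and J.~A.~Harvey, Nucl.\ Phys.\ B {\bf 250}, 427
(1985).
\bibitem{fosco} C.~D.~Fosco, \emph{Quantum stability of defects for a Dirac
field coupled to a scalar field in $2+1$ dimensions}, hep-th/0205312.
\bibitem{ffl} C.~D.~Fosco, E.~Fradkin and A.~L\'opez, Phys.\ Lett.\ B
{\bf 451}, 31 (1999).
\bibitem{rebhan} A.~Rebhan, P.~van Nieuwenhuizen and R.~Wimmer, New J.\ Phys.\
{\bf 4}, 31 (2002), hep-th/0203137.
\bibitem{evslin} J.~Evslin, K.~Ogundipe, B.~Zhang and H.~Guo, JHEP {\bf 05},
098 (2024), arXiv:2403.14062.
\bibitem{dhn} R.~F.~Dashen, B.~Hasslacher and A.~Neveu, Phys.\ Rev.\ D
{\bf 12}, 2443 (1975).
\bibitem{naculich} S.~G.~Naculich, \emph{Quantum kinks: solitons at strong
coupling}, hep-th/9207074.
\bibitem{feinberg} J.~Feinberg, \emph{All about the static fermion bags in the
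Gross--Neveu model}, hep-th/0305240.
\bibitem{bgw} W.~Bietenholz, A.~Gfeller and U.-J.~Wiese, \emph{Dimensional
reduction of fermions in brane worlds of the Gross--Neveu model},
hep-th/0309162.
\bibitem{ks} D.~B.~Kaplan and S.~Sen, arXiv:2112.06954; Phys.\ Rev.\ D
{\bf 108}, 045019 (2023).
\bibitem{prodan} E.~Prodan, \emph{The edge spectrum of Chern insulators with
rough boundaries}, arXiv:0809.2569.
\bibitem{amp} G.~Antinucci, V.~Mastropietro and M.~Porta, Commun.\ Math.\
Phys.\ {\bf 362}, 295 (2018).
\bibitem{panahi} Y.~Panahi, S.~Sahu, N.~Manjunath and C.~Wang, \emph{Quantum
criticality at strong randomness: a lesson from anomaly}, arXiv:2602.02648.
\bibitem{fils} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Commun.\
Math.\ Phys.\ {\bf 62}, 1 (1978).
\bibitem{lieb} E.~H.~Lieb, Phys.\ Rev.\ Lett.\ {\bf 73}, 2158 (1994).
\bibitem{fg} S.~Fabbri and L.~Goller, \emph{Chiral long-range order in three
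Euclidean lattice Gross--Neveu models}, arXiv:2606.13075.
\bibitem{vw} C.~Vafa and E.~Witten, Commun.\ Math.\ Phys.\ {\bf 95}, 257
(1984).
\bibitem{ass} J.~Avron, R.~Seiler and B.~Simon, J.\ Funct.\ Anal.\ {\bf 120},
220 (1994).
\bibitem{as} M.~F.~Atiyah and I.~M.~Singer, Publ.\ Math.\ IH\'ES {\bf 37}, 5
(1969).
\bibitem{witten} E.~Witten, Rev.\ Mod.\ Phys.\ {\bf 88}, 035001 (2016).
\bibitem{simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed.,
American Mathematical Society (2005), chapters 2 and 9.
\bibitem{bog} E.~B.~Bogomolny, Sov.\ J.\ Nucl.\ Phys.\ {\bf 24}, 449 (1976).
\end{thebibliography}
\end{document}
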